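\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
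\newcommand{\CT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\err}{\overline{\varphi}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\rmod}{\mathsf{mod}}

\begin{document}

\title[Schofield's theorem for Jacobian algebras]
{The error term of the index and Schofield's theorem for Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Canonical weight, cluster category, Grothendieck group, index, quiver with potential, stable module}
\subjclass[2020]{Primary 16G20; Secondary 13F60, 14D20, 16E20, 18G80}

\begin{abstract}
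Schofield proved that if a dimension vector of a quiver is stable for some weight, then it is stable for one canonical weight, given by the antisymmetrised Euler form. For a cluster tilting object, the canonical weight is the error term of the index, which also enters the Caldero-Chapoton map.

We extend Schofield's theorem to the Jacobian algebra of any quiver with potential that admits a cut. If there is a stable module of dimension vector $d$ for some weight, then there are semistable modules of dimension vector $d$ for all weights near the canonical one. More precisely, semistable modules persist across every wall that is crossed towards the canonical weight. We also show that their existence is decided by one explicit rational function. The results apply to the $2$-Calabi-Yau tilted algebras of triangular algebras of global dimension two, and equally to infinite-dimensional algebras such as dimer algebras.
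\end{abstract}

\maketitle

\section{Introduction}

Let $\CC$ be a $\Hom$-finite, $2$-Calabi-Yau triangulated category with a cluster tilting subcategory $\CT=\add T$. The Caldero-Chapoton map \cite{CC} is built from the index with respect to $\CT$ and from a homomorphism
\[
\err\colon K_0(\rmod\CT)\to K_0^{\spl}(\CT),
\]
the error term in the additivity of the index on triangles. The quotients of $K_0^{\spl}(\CT)$ defined by $\err$ are well understood. Palu \cite{Palu} identified its cokernel with $K_0(\CC)$, for algebraic $\CC$. J\o rgensen and Shah \cite{JS} identified the partial quotients used in the modified Caldero-Chapoton map with Grothendieck groups of extriangulated structures on $\CC$.

The subject of this article is what the individual values of $\err$ say about modules. An element of $K_0^{\spl}(\CT)$ is a linear function on dimension vectors, that is, a weight in the sense of King \cite{King}. Hence every dimension vector $d$ comes with a distinguished stability condition $\err(d)$. If $\chi$ is the Euler form of the quiver of $\CT$, then this is the \emph{canonical weight}
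\[
\theta_d=\chi(d,-)-\chi(-,d);
\]
see Section~\ref{sec:cluster}. For the path algebra of an acyclic quiver, Schofield \cite[Thm.\ 6.1]{Schofield} proved that $d$ is a Schur root if and only if a general representation of dimension vector $d$ is $\theta_d$-stable. So one weight detects all dimension vectors of stable representations.

Schofield's argument uses that the variety of representations is irreducible and that $\Ext^2$ vanishes. Both fail for the Jacobian algebras that occur in cluster theory. Indeed, a non-empty open set of modules can be stable for some weight and unstable for $\theta_d$; see Example~\ref{ex:triangle}. We show that the existence statement survives nevertheless.

Let $(Q,W)$ be a quiver with potential over $\BC$, with Jacobian algebra $\Lambda$. For a dimension vector $d\neq0$, let $d^\perp$ be the space of real weights vanishing on $d$, and put
\[
\Theta(d)=\{\theta\in d^\perp\mid \Lambda\text{ has a }\theta\text{-semistable module of dimension vector }d\}.
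\]
The space $d^\perp$ is divided by finitely many walls into chambers, on which semistability is constant (Definition~\ref{def:chambers}). A chamber $\fc'$ \emph{dominates} a chamber $\fc$ if no wall separating them has $\theta_d$ strictly on the side of $\fc$. Recall that a \emph{cut} is a set of arrows that meets each cycle of $W$ exactly once.

\begin{thmx}\label{thm:A}
Suppose that $(Q,W)$ has a cut.
\begin{enumerate}[\emph{(\roman*)}]
\item If $\Theta(d)$ contains a chamber $\fc$, then it contains every chamber that dominates $\fc$.
\item If $\Theta(d)$ has non-empty interior in $d^\perp$, then $\theta_d$ is an interior point. This applies whenever $\Lambda$ has a module of dimension vector $d$ that is stable for some weight.
\end{enumerate}
\end{thmx}

We do not assume that $\Lambda$ is finite-dimensional, that $W$ is non-degenerate, or that $d$ is indivisible. Loops and $2$-cycles are allowed. Thus the theorem covers the $2$-Calabi-Yau tilted algebras attached by Amiot \cite{Amiot} to triangular algebras of global dimension at most two, and the algebras of dimer models with a perfect matching.

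Our second result makes the test numerical. In Definition~\ref{def:b} we write down a rational function $b^\theta_d$. It is computed from the module varieties of the degree zero part of $\Lambda$, with no stability condition imposed on them.

\begin{thmx}\label{thm:B}
Suppose that $(Q,W)$ has a cut, and let $\theta\in d^\perp$. Then $\theta\in\Theta(d)$ if and only if $b^\theta_d\neq0$.

In particular, suppose $d$ is indivisible and fix a weight $\theta$ in any chamber whose closure contains $\theta_d$. Then $d$ is the dimension vector of a module that is stable for some weight if and only if $b^\theta_d\neq0$.
\end{thmx}

The closest earlier work comes from Donaldson-Thomas theory. There it is a familiar principle that invariants grow in the direction of $\theta_d$; it is reflected in the positivity of outgoing walls in scattering diagrams \cite{GHKK,DMa}, which Bridgeland \cite{Bridgeland} related to semistable modules. Toda \cite{Toda} interprets the corresponding wall-crossings as d-critical flips. However, such invariants are signed counts, and a non-empty critical locus can have zero vanishing cycle cohomology. Statements about invariants therefore do not by themselves produce modules.

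Our proof has two parts. First, we bound the fibres of the contraction on the far side of a wall from $\theta_d$. This extends estimates of Meinhardt--Reineke \cite{MR} and Reineke \cite{Reineke-small}, who assume that the Euler form is symmetric on the wall; we show that the asymmetry contributes with a favourable sign. As in \cite{DMe}, we then apply vanishing cycles to a decomposition obtained without the potential. Second, we show that a cut rules out cancellation. Here we use the torus localisation of Behrend--Bryan--Szendr\H{o}i \cite{BBS}. The formula for $b_d^\theta$ is not new (see \cite{Reineke-HN,Mozgovoy,Nagao,MMNS}); the new assertion of Theorem~\ref{thm:B} is that it detects existence.

We have not been able to remove the cut from Theorem~\ref{thm:A}. For an arbitrary potential we prove less: Theorem~\ref{thm:arbitrary} compares vanishing cycle cohomology for indivisible $d$, and gives the conclusion of Theorem~\ref{thm:A}(ii) for stable modules of such a dimension vector that have no self-extensions.

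Section~\ref{sec:moduli} collects the background on moduli spaces and sheaves. In Section~\ref{sec:detect} we show that critical points can be detected in the presence of a cut. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:crossing} and~\ref{sec:numerical}, and Section~\ref{sec:cluster} returns to cluster categories.

\subsection{Conventions and notation}

\begin{enumerate}[(\roman*)]
\item Varieties are over $\BC$, modules are finite-dimensional, and sheaves have rational coefficients and are taken in the analytic topology.

\item $Q$ is a finite quiver. A representation $V$ has a linear map $V_{s(\alpha)}\to V_{t(\alpha)}$ for each arrow $\alpha$. We put $|d|=\sum_i d_i$ and
\[
\chi(d,e)=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha\in Q_1}d_{s(\alpha)}e_{t(\alpha)},
\qquad
\langle d,e\rangle=\chi(d,e)-\chi(e,d).
\]
Thus $\theta_d=\langle d,-\rangle$. A dimension vector is \emph{indivisible} if its entries are coprime.

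\item A \emph{weight} is a homomorphism $\theta\colon\BZ^{Q_0}\to\BR$. We write $\theta(V)$ for its value on the dimension vector of $V$. A representation $V\neq0$ is \emph{$\theta$-semistable} if $\theta(V)=0$ and $\theta(U)\leq0$ for all $U\subseteq V$. It is \emph{$\theta$-stable} if, in addition, the inequality is strict for $0\neq U\neq V$.

\item The weight polynomial of a variety $Z$ is
\[
w(Z)=\sum_{i,k}(-1)^i\dim\Gr^W_kH^i_c(Z)\,q^{k/2}\in\BZ[q^{1/2}].
\]
It is additive on stratifications and multiplicative on Zariski locally trivial fibrations, and $w(\BC)=q$. If $Z\neq\emptyset$, then $w(Z)$ has degree $\dim Z$ in $q$ and positive leading coefficient. For a function $f\colon Z\to\BC$ we put
\[
Z_c=f^{-1}(c),\qquad w(Z,f)=w(Z_0)-w(Z_1).
\]
\end{enumerate}

\section{Jacobian algebras and moduli spaces}\label{sec:moduli}

\subsection{Cuts and chambers}

A \emph{potential} $W$ is a finite linear combination of oriented cycles in $Q$. Its \emph{Jacobian algebra} $\Lambda$ is the quotient of $\BC Q$ by the cyclic derivatives $\partial_\alpha W$. We regard $\Lambda$-modules as representations of $Q$. Subrepresentations, quotients and direct sums of $\Lambda$-modules are again $\Lambda$-modules.

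\begin{defn}\cite{HI}
A \emph{cut} of $(Q,W)$ is a subset $I\subseteq Q_1$ such that $W$ is homogeneous of degree one when the arrows in $I$ have degree one and all other arrows have degree zero.
\end{defn}

\begin{defn}\label{def:chambers}
Let $d\neq0$ be a dimension vector. The \emph{walls} in $d^\perp$ are the hyperplanes $\{\theta\in d^\perp\mid\theta(e)=0\}$, where $0\leq e\leq d$ and $e\notin\BQ d$. The \emph{chambers} are the connected components of the complement of the walls.
\end{defn}

Semistability in dimension $d$ depends only on the signs of the finitely many numbers $\theta(e)$. Hence every weight in $d^\perp$ can be replaced by an integral one, and $\Theta(d)$ is a closed set that contains each chamber it meets. If $d$ is indivisible and $\theta$ lies in a chamber, then every $\theta$-semistable representation of dimension vector $d$ is $\theta$-stable.

\begin{example}\label{ex:triangle}
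Let $Q$ have arrows $a_1,a_2,a_3\colon1\to2$, $b_1,b_2\colon2\to3$ and $c\colon3\to1$, and let $W=c(b_1a_1+b_2a_2)$. Then $\{c\}$ is a cut, and $\Lambda$ is finite-dimensional because $cb_1=cb_2=0$. For $d=(1,1,1)$ we have $\theta_d(e)=2e_1-e_2-e_3$.

The modules with $c\neq0\neq a_3$ form a non-empty open set, on which all other arrows vanish. They are uniserial and stable for the weight $e_3-e_2$ modified by a small positive multiple of $e_3-e_1$. However, they have a submodule of dimension vector $(1,1,0)$, so none of them is $\theta_d$-semistable. A $\theta_d$-stable module is found on another irreducible component: take $a_3=b_1=1$ and all other arrows zero.
\end{example}

\subsection{Moduli spaces}\label{sec:spaces}

Let $R_d$ be the affine space of representations of $Q$ of dimension vector $d$, with its action of $G_d=\prod_i\GL_{d_i}$. The trace of $W$ is a $G_d$-invariant function $f$ on $R_d$, and its critical scheme is the scheme of $\Lambda$-modules. We also write $f$ for the induced function on each of the spaces below. These spaces parametrise representations of $Q$, not only $\Lambda$-modules.

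Let $\theta\in d^\perp$ be integral and let $R_d^\theta\subseteq R_d$ be the semistable locus. We use the following facts from \cite{King} and \cite{ER}.

\begin{enumerate}[(M1)]
\item The quotient $M_d^\theta=R^\theta_d/\!\!/G_d$ is irreducible or empty, and is projective over the affine variety $Y_d=R_d/\!\!/G_d$. Its points are the direct sums of $\theta$-stable representations, and $V\in R^\theta_d$ maps to the sum of its stable composition factors. The stable locus $M_d^{\theta,\st}$ is open and, if non-empty, smooth of dimension $1-\chi(d,d)$.

\item For $N\geq1$, consider the pairs $(V,\nu)$ with $V\in R^\theta_d$ and $\nu=(\nu_i\colon\BC^N\to V_i)_i$, such that no proper subrepresentation $U$ with $\theta(U)=0$ contains the image of $\nu$. They form an open set $U^\theta_{d,N}$, which is a Zariski locally trivial principal $G_d$-bundle over a smooth quasi-projective variety $X^\theta_{d,N}$. If non-empty, this variety is irreducible of dimension $N|d|-\chi(d,d)$.

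\item The forgetful map $X^\theta_{d,N}\to M^\theta_d$ is projective. Over $M_d^{\theta,\st}$ it is an \'etale locally trivial bundle with fibre $\BP^{N|d|-1}$.
\end{enumerate}

By (M2), the point $(V,\nu)$ is critical for $f$ on $X^\theta_{d,N}$ if and only if $V$ is a $\Lambda$-module.

\subsection{Sheaves}

We write $\pH^i$ for perverse cohomology and $\IC(Z)$ for the intersection complex of an irreducible variety $Z$. For a function $f$, we write $\phi_f$ for the vanishing cycle functor along $f^{-1}(0)$. We use the following results.

\begin{enumerate}[(S1)]
\item \cite{BBD} Let $p\colon X\to Z$ be projective, with $X$ smooth of dimension $n$. Then $K=Rp_*\BQ[n]$ is Verdier self-dual and is a direct sum of shifts of simple perverse sheaves. If $p$ is an \'etale locally trivial $\BP^r$-bundle, then $Rp_*\BQ\cong\bigoplus_{i=0}^r\BQ[-2i]$.

\item \cite{Dimca} With its usual normalisation, $\phi_f$ commutes with $\pH^i$ and with proper direct images. If $X$ is smooth, then $\phi_f\BQ_X$ is supported on $\Crit f$, and it is non-zero at each isolated critical point in $f^{-1}(0)$.

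\item \cite[Prop.\ 3.7.5]{KS} Let $\CG$ be a bounded below complex on a real vector bundle, whose cohomology sheaves are locally constant along the orbits of $\BR_{>0}$. Then restriction to the zero section is an isomorphism on hypercohomology.
\end{enumerate}

\section{Detecting critical points}\label{sec:detect}

\begin{setup}\label{setup:cut}
In this section $(Q,W)$ has a cut $I$. We put $X=X^\theta_{d,N}$ and $Y=Y_d$, and we assume $X\neq\emptyset$. We let $p_Y\colon X\to Y$ be the natural projective morphism.
\end{setup}

The group $\BC^*$ acts on $R_d$ by scaling the arrows in $I$. This does not change the subrepresentations of a point, so $\BC^*$ acts on $X$ and on $Y$, and
\begin{equation}\label{eq:weight-one}
f(z\cdot x)=zf(x).
\end{equation}
The coordinate ring of $Y$ is non-negatively graded and $p_Y$ is proper. Therefore $\lim_{z\to0}z\cdot x$ exists for every $x\in X$. By \eqref{eq:weight-one}, all critical points and all fixed points lie in $X_0$.

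The first lemma is the localisation argument of \cite{BBS}. We need that its terms all have the same sign.

\begin{lem}\label{lem:positive}
If $\Crit f=\emptyset$, then $w(X,f)=0$. Otherwise $w(X,f)$ is non-zero, of degree at least $\dim\Crit f$ in $q$.
\end{lem}

\begin{proof}
For a component $F$ of the fixed locus, let $X_F$ be the set of points whose limit lies in $F$. These sets partition $X$. By \cite[Thm.\ 4.1]{BB}, they are locally closed, and $X_F\to F$ is Zariski locally and equivariantly of the form $U\times E\to U$. Here $E$ is the sum of the positive weight spaces of the tangent space of $X$ at a point of $F$. Put $a_F=\dim E$.

By \eqref{eq:weight-one}, the restriction of $f$ to $U\times E$ is $\sum_js_j(x)y_j$, where the $y_j$ are the coordinates of weight one on $E$. Also by \eqref{eq:weight-one}, the differential of $f$ at $x\in U$ vanishes on all weight spaces of weight different from one. Thus $x$ is a critical point of $f$ on $X$ if and only if all $s_j(x)$ vanish.

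Over the non-critical points of $F$, both $f=0$ and $f=1$ define Zariski locally trivial bundles with fibre $\BC^{a_F-1}$, and their contributions cancel. Over the critical points of $F$, the function $f$ vanishes identically. Hence
\[
w(X,f)=\sum_Fq^{a_F}\,w(F\cap\Crit f).
\]
Each non-zero term has positive leading coefficient. Since $\Crit f$ is closed and invariant, $X_F\cap\Crit f$ lies over $F\cap\Crit f$. So its dimension is at most $a_F+\dim(F\cap\Crit f)$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:detect}
If $\Crit f\neq\emptyset$, then $Rp_{Y*}\phi_f\BQ_X\neq0$.
\end{prop}

\begin{proof}
Embed $Y$ equivariantly as a closed subvariety of $\BC^a\times\BC^b$, where the weights are zero on $\BC^a$ and positive on $\BC^b$. The resulting action of $\BR_{>0}$ is topologically conjugate to scalar multiplication on $\BC^b$. The fixed locus of $Y$ is contained in $Y_0$. Apply (S3) to an $\BR_{>0}$-equivariant complex $\CG$ on $Y$ and to its restriction to $Y_0$. This gives
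\begin{equation}\label{eq:contract}
H^*(Y,\CG)\cong H^*(Y_0,\CG|_{Y_0}).
\end{equation}

Put $K=Rp_{Y*}\BQ$ and $\widetilde Y=\{(y,\zeta)\in Y\times\BC\mid f(y)=e^\zeta\}$, with projection $k\colon\widetilde Y\to Y$. Define $\widetilde X$ in the same way. By definition, $\phi_fK$ is a shift of the cone of the restriction to $Y_0$ of
\[
K\to Rk_*k^*K .
\]
Both complexes are $\BR_{>0}$-equivariant.

Suppose that $Rp_{Y*}\phi_f\BQ_X=0$. Then $\phi_fK=0$ by (S2). By \eqref{eq:contract} and proper base change, $H^*(X)\to H^*(\widetilde X)$ is an isomorphism. The action of $\BC^*$ identifies $\widetilde X$ with $X_1\times\BC$. So the restriction $H^*(X)\to H^*(X_1)$ is an isomorphism, necessarily of mixed Hodge structures.

Now $X_1$ is a smooth hypersurface in $X$, so Poincar\'e duality gives $w(X)=q\,w(X_1)$. On the other hand, $X\setminus X_0\cong\BC^*\times X_1$ gives $w(X)=w(X_0)+(q-1)w(X_1)$. Therefore $w(X,f)=0$, contradicting Lemma~\ref{lem:positive}.
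\end{proof}

\section{Crossing a wall}\label{sec:crossing}

\begin{setup}\label{setup:wall}
Let $\fc_-$ and $\fc_+$ be chambers in $d^\perp$ that share a facet, and suppose that $\fc_+$ dominates $\fc_-$. Choose integral weights $\theta_\pm\in\fc_\pm$, and an integral weight $\theta_0$ in the relative interior of the common facet. Let $v$ be a dimension vector with $0\neq v\leq d$ and $v\in\BQ d$. We put
\[
M=M_v^{\theta_0},\qquad M^\pm=M_v^{\theta_\pm},\qquad X^\pm=X_{v,1}^{\theta_\pm},\qquad n=|v|-\chi(v,v),\qquad r=|v|-1 .
\]
\end{setup}

In dimension $v$, a $\theta_\pm$-semistable representation is $\theta_0$-semistable, and a $\theta_0$-stable representation is $\theta_\pm$-stable. So there are projective morphisms
\[
p^\pm\colon X^\pm\xrightarrow{\ \rho^\pm\ }M^\pm\xrightarrow{\ \pi^\pm\ }M ,
\]
and $\pi^\pm$ is an isomorphism over $M^{\st}$. By (M3), $p^\pm$ is a $\BP^r$-bundle over $M^{\st}$. We put $K^\pm=Rp^\pm_*\BQ[n]$.

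\subsection{A dimension estimate}

The potential plays no role in this subsection.

The weight $\theta_0$ lies on exactly one wall. Hence the vectors $e$ with $0\leq e\leq d$ and $\theta_0(e)=0$ span a plane $P$ containing $d$. The weights $\theta_-$ and $\theta_v$ both vanish on $d$, and $\theta_-$ does not vanish on $P$. Since $\theta_v$ is a positive multiple of $\theta_d$, the domination hypothesis says that
\begin{equation}\label{eq:side}
\theta_v|_P=c\,\theta_-|_P\quad\text{for some }c\leq0 .
\end{equation}

\begin{lem}\label{lem:area}
Let $V$ be a $\theta_-$-semistable representation of dimension vector $v$, and let $0=V_0\subset\dots\subset V_s=V$ be a filtration with $\theta_0$-stable factors. If $u_j$ is the dimension vector of $V_j/V_{j-1}$, then
\[
\sum_{i<j}\langle u_i,u_j\rangle\leq0 .
\]
\end{lem}

\begin{proof}
Let $v_j=u_1+\dots+u_j\in P$ and $h_j=\langle v,v_j\rangle$. We have $\theta_-(v_j)\leq0$, so $h_j\geq0$ by \eqref{eq:side}. Moreover, $h_0=h_s=0$. For $a,b\in P$ we have
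\[
|v|\,\langle a,b\rangle=|a|\,\langle v,b\rangle-|b|\,\langle v,a\rangle ,
\]
because both sides are alternating bilinear forms on a plane, and they agree for $a=v$. Therefore
\begin{align*}
|v|\sum_{i<j}\langle u_i,u_j\rangle
&=|v|\sum_{j=1}^s\langle v_{j-1},v_j\rangle
=\sum_{j=1}^s\bigl(|v_{j-1}|h_j-|v_j|h_{j-1}\bigr)\\
&=\sum_{j=1}^{s-1}\bigl(|v_{j-1}|-|v_{j+1}|\bigr)h_j\leq0 .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:estimate}
Let $Z\subseteq p^-(X^-)$ be an irreducible closed subvariety that is disjoint from $M^{\st}$. Then a general point $z\in Z$ satisfies
\[
2\dim(p^-)^{-1}(z)+\dim Z\leq n+r-1 .
\]
\end{prop}

\begin{proof}
Write $z=E_1\oplus\dots\oplus E_s$, where $E_i$ is $\theta_0$-stable of dimension vector $u_i$. We have $s\geq2$. There are finitely many possibilities for the multiset of the $u_i$. For each of them, the corresponding points form the image of the direct sum map $\prod_iM_{u_i}^{\theta_0,\st}\to M$, which is constructible. As $z$ is general, (M1) gives
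\begin{equation}\label{eq:stratum}
\dim Z\leq\sum_{i=1}^s\bigl(1-\chi(u_i,u_i)\bigr).
\end{equation}

Let $(V,\nu)$ lie over $z$. After renumbering, $V$ has a filtration with successive factors $E_1,\dots,E_s$. Fix such a numbering. Let $H\subseteq G_v$ be the parabolic subgroup stabilising a flag of type $(u_1,\dots,u_s)$. Let $R'\subseteq R_v$ consist of the representations that preserve this flag and whose $i$th factor is isomorphic to $E_i$ for each $i$. Stable representations have only scalar endomorphisms, so
\begin{align*}
\dim R'&=\sum_i(\dim G_{u_i}-1)+\sum_{i<j}\sum_{\alpha\in Q_1}(u_j)_{s(\alpha)}(u_i)_{t(\alpha)},\\
\dim H&=\sum_i\dim G_{u_i}+\sum_{i<j}\sum_{k\in Q_0}(u_j)_k(u_i)_k .
\end{align*}
The representations with a filtration of this type form the image of $G_v\times^HR'$. The framing $\nu$ adds $|v|$ parameters, and $G_v$ acts freely on $U^{\theta_-}_{v,1}$. So this numbering accounts for a subset of the fibre of dimension at most
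\[
\delta=|v|+\dim R'-\dim H=|v|-s-\sum_{i<j}\chi(u_j,u_i).
\]
Expanding $\chi(v,v)$ gives
\[
2\delta=2|v|-2s-\chi(v,v)+\sum_i\chi(u_i,u_i)+\sum_{i<j}\langle u_i,u_j\rangle .
\]
The numbering comes from a $\theta_-$-semistable representation, so the last sum is non-positive by Lemma~\ref{lem:area}. Adding \eqref{eq:stratum}, we obtain
\[
2\delta+\dim Z\leq2|v|-\chi(v,v)-s=n+r+1-s\leq n+r-1 .
\]
There are only finitely many numberings, which completes the proof.
\end{proof}

\begin{cor}\label{cor:extreme}
Let $\CS$ be a simple summand of $\pH^i(K^-)$, where $|i|\geq r$. Then $M^{\st}\neq\emptyset$ and $\CS\cong\IC(M)$. Moreover, $\CS$ is a summand of $\pH^r(K^+)$.
\end{cor}

\begin{proof}
Let $Z$ be the support of $\CS$, and suppose it is disjoint from $M^{\st}$. By self-duality, $\pH^{|i|}(K^-)$ also has a simple summand with support $Z$. By (S1), the stalk of $K^-$ at a general point $z\in Z$ is then non-zero in degree $|i|-\dim Z$. This means that the fibre over $z$ has cohomology in degree $|i|-\dim Z+n$. Proposition~\ref{prop:estimate} gives $|i|\leq r-1$, a contradiction.

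So $Z$ meets $M^{\st}$, which is therefore dense in $M$, of dimension $n-r$. Over $M^{\st}$, both $K^-$ and $K^+$ are isomorphic to $\bigoplus_{j=0}^r\BQ[n-2j]$. A simple perverse sheaf is determined by its restriction to an open set that meets its support. Hence $\CS\cong\IC(M)$, and by (S1) this sheaf occurs in $\pH^r(K^+)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{prop}\label{prop:cross}
In Setup~\ref{setup:wall}, suppose that $(Q,W)$ has a cut. If $\theta_-\in\Theta(d)$, then $\theta_+\in\Theta(d)$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of dimension vectors $v\leq d$ in $\BQ d$ of $\theta_-$-semistable $\Lambda$-modules. We have $d\in\Sigma$. So $d$ is a sum of elements of $\Sigma$, none of which is a sum of two elements of $\Sigma$. Direct sums of $\theta_+$-semistable modules are $\theta_+$-semistable. It is therefore enough to treat one such summand $v$, and to find a $\theta_+$-semistable $\Lambda$-module of dimension vector $v$.

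Every $\theta_-$-semistable $\Lambda$-module $V$ of dimension vector $v$ is $\theta_-$-stable. Indeed, suppose $0\neq U\subsetneq V$ and $\theta_-(U)=0$. Since $\theta_-$ lies in a chamber, the dimension vector of $U$ is in $\BQ d$. Then the dimension vectors of $U$ and $V/U$ both belong to $\Sigma$, contrary to the choice of $v$.

It follows that the critical locus of $f$ on $X^-$ is non-empty and lies over the stable locus $j\colon M^{-,\st}\hookrightarrow M^-$. Hence $R\rho^-_*\phi_f\BQ[n]$ has support in $M^{-,\st}$, and is the extension by zero of its restriction there. Over $M^{-,\st}$ the map $\rho^-$ is a $\BP^r$-bundle. So (S1) and (S2) give
\begin{equation}\label{eq:amplitude}
\phi_fK^-\cong\bigoplus_{i=0}^r\CG[r-2i],
\qquad\text{where }\ \CG=R\pi^-_*\,j_!\,\phi_f\BQ_{M^{-,\st}}[n-r].
\end{equation}

By Proposition~\ref{prop:detect}, the direct image of $\phi_fK^-$ on $Y_v$ is non-zero. Thus $\pH^k(\CG)\neq0$ for some $k$. By \eqref{eq:amplitude}, the complex $\phi_fK^-$ has non-zero perverse cohomology in both of the degrees $k-r$ and $k+r$. One of these, say $i$, satisfies $|i|\geq r$.

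Since $\phi_f$ commutes with $\pH^i$, there is a simple summand $\CS$ of $\pH^i(K^-)$ with $\phi_f\CS\neq0$. By Corollary~\ref{cor:extreme} and (S1), a shift of $\CS$ is a summand of $K^+$. Therefore
\[
Rp^+_*\phi_f\BQ[n]\cong\phi_fK^+\neq0 .
\]
So $f$ has a critical point $(V,\nu)$ on $X^+$, and $V$ is the required module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) Suppose that $\fc'$ dominates $\fc$. A general line segment from $\fc$ to $\fc'$ crosses exactly the walls that separate these chambers, one at a time. At each crossing, the new chamber dominates the previous one. Now apply Proposition~\ref{prop:cross} at each crossing.

(ii) If $\Theta(d)$ has non-empty interior, then it contains a chamber $\fc$. Every chamber whose closure contains $\theta_d$ dominates $\fc$, and so lies in $\Theta(d)$ by (i). The closures of these chambers form a neighbourhood of $\theta_d$, and $\Theta(d)$ is closed. Finally, a $\theta$-stable module remains stable for all weights in $d^\perp$ sufficiently close to $\theta$.
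\end{proof}

At the opposite weight we obtain an all-or-nothing statement.

\begin{cor}\label{cor:opposite}
Suppose that $(Q,W)$ has a cut. If $-\theta_d$ is an interior point of $\Theta(d)$, then $\Theta(d)=d^\perp$. If $\theta_d=0$, then $\Theta(d)$ either has empty interior or equals $d^\perp$.
\end{cor}

\begin{proof}
Suppose that $-\theta_d$ is an interior point, and let $\theta$ lie in a chamber $\fc'$. For small $\varepsilon>0$, the weight $-\theta_d+\varepsilon\theta$ lies in a chamber $\fc\subseteq\Theta(d)$. A wall that separates $\fc$ from $\fc'$ does not contain $\theta_d$, and has $-\theta_d$ on the side of $\fc$. So $\fc'$ dominates $\fc$, and $\fc'\subseteq\Theta(d)$ by Theorem~\ref{thm:A}(i). If $\theta_d=0$, then every chamber dominates every other.
\end{proof}

\subsection{Arbitrary potentials}

The cut was used only to invoke Proposition~\ref{prop:detect}. Without it, the following remains.

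\begin{thm}\label{thm:arbitrary}
Let $W$ be any potential and let $d$ be indivisible. Let $\theta\in\fc$ and $\theta'\in\fc'$ be integral, where $\fc'$ dominates $\fc$. For every $c\in\BC$, the graded vector space $H^*(M^\theta_d,\phi_{f-c}\BQ)$ is a direct summand of $H^*(M^{\theta'}_d,\phi_{f-c}\BQ)$.

In particular, suppose that $\Lambda$ has a module $V$ of dimension vector $d$ that is stable for some weight and satisfies $\Ext^1_\Lambda(V,V)=0$. Then $\theta_d$ is an interior point of $\Theta(d)$.
\end{thm}

\begin{proof}
We may assume that we are in Setup~\ref{setup:wall} with $v=d$, and that $M^-\neq\emptyset$. The varieties $M^\pm$ consist of stable points, so they are smooth, and $\rho^-$ is a $\BP^r$-bundle. A simple summand of $R\pi^-_*\BQ[n-r]$ in perverse degree $k$ thus occurs in $K^-$ in the degrees $k\pm r$. By Corollary~\ref{cor:extreme}, it is $\IC(M)$, and $M^{\st}\neq\emptyset$.

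Restricting to $M^{\st}$, we see that $R\pi^-_*\BQ[n-r]\cong\IC(M)$, and that this is a summand of $R\pi^+_*\BQ[n-r]$. Applying $\phi_{f-c}$ and taking cohomology proves the first assertion.

For the second, choose $\theta$ in a chamber such that $V$ is $\theta$-stable. The tangent space at $V$ of the critical scheme of $f$ on $M^\theta_d$ is $\Ext^1_\Lambda(V,V)$. So $V$ is an isolated critical point, and $H^*(M^\theta_d,\phi_{f-f(V)}\BQ)\neq0$ by (S2). By the first assertion, $f$ has a critical point on $M_d^{\theta'}$ for every $\theta'$ in a dominating chamber. We conclude as in the proof of Theorem~\ref{thm:A}(ii).
\end{proof}

\section{A numerical criterion}\label{sec:numerical}

In this section $(Q,W)$ has a cut $I$. Let $A=\Lambda/(I)$ be the degree zero part of $\Lambda$. It is given by the quiver $Q\setminus I$ with the relations $\partial_\alpha W$ for $\alpha\in I$. Let $\Rep_d(A)$ be its variety of modules of dimension vector $d$.

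\begin{defn}\label{def:b}
For $\theta\in d^\perp$, define the following elements of $\BQ(q^{1/2})$:
\begin{align*}
b_d&=q^{\sum_{\alpha\in I}d_{s(\alpha)}d_{t(\alpha)}}\,\frac{w(\Rep_d(A))}{w(G_d)},\\
b^\theta_d&=\sum(-1)^{s-1}\,q^{-\sum_{i<j}\chi(d^j,d^i)}\,b_{d^1}\cdots b_{d^s}.
\end{align*}
The sum is over all ordered decompositions $d=d^1+\dots+d^s$ into non-zero dimension vectors such that $\theta(d^1+\dots+d^k)>0$ for $1\leq k<s$.
\end{defn}

The next lemma is known; see \cite{Mozgovoy,Nagao,MMNS}. We include the argument to fix the normalisation.

\begin{lem}\label{lem:HN}
We have $b_d^\theta=w(R_d^\theta,f)/w(G_d)$.
\end{lem}

\begin{proof}
The function $f$ is linear in the arrows of $I$, and this linear form vanishes precisely over $\Rep_d(A)$. As in Lemma~\ref{lem:positive}, this gives $b_d=w(R_d,f)/w(G_d)$.

Let $f$ on $Z$ and $f'$ on $Z'$ satisfy \eqref{eq:weight-one}. On $Z\times Z'$, stratification by the value of $f$ gives
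\begin{align*}
w(\{f+f'=0\})&=w(Z_0)w(Z_0')+(q-1)w(Z_1)w(Z_1'),\\
w(\{f+f'=1\})&=w(Z_0)w(Z_1')+w(Z_1)w(Z_0')+(q-2)w(Z_1)w(Z_1').
\end{align*}
Hence $w(Z\times Z',f+f')=w(Z,f)\,w(Z',f')$.

Now stratify $R_d$ by Harder-Narasimhan type for the slope $\theta(e)/|e|$. By \cite{Reineke-HN}, the stratum of type $(d^1,\dots,d^s)$ is $G_d\times^HR'$. Here $H$ is parabolic, and $R'$ is a vector bundle over the product of the slope-semistable loci $R^{\mathrm{ss}}_{d^i}$. On $R'$, the function $f$ is the sum of its values on the factors. Therefore
\[
b_d=\sum q^{-\sum_{i<j}\chi(d^j,d^i)}\prod_{i=1}^s\frac{w(R^{\mathrm{ss}}_{d^i},f)}{w(G_{d^i})},
\]
where the sum is over decompositions of $d$ with strictly decreasing slopes. This is the recursion of \cite{Reineke-HN}, and its formal solution in \cite[Sec.\ 5]{Reineke-HN} is the sum in Definition~\ref{def:b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
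We may assume that $\theta$ is integral and, by Lemma~\ref{lem:HN}, that $R^\theta_d\neq\emptyset$. Let $N\geq|d|$, and put $X_N=X^\theta_{d,N}$. The open subset $U^\theta_{d,N}$ of $R_d^\theta\times\BC^{N|d|}$ contains all pairs $(V,\nu)$ for which every $\nu_i$ is surjective. So its complement has codimension at least $N-|d|+1$. By (M2) and Lemma~\ref{lem:HN},
\begin{equation}\label{eq:approx}
\deg_q\bigl(w(X_N,f)-q^{N|d|}\,b^\theta_d\bigr)\leq N|d|-N+\kappa ,
\end{equation}
where $\kappa$ does not depend on $N$.

If $\theta\notin\Theta(d)$, then $w(X_N,f)=0$ for all $N$ by Lemma~\ref{lem:positive}. Letting $N\to\infty$ in \eqref{eq:approx} gives $b_d^\theta=0$.

If $\theta\in\Theta(d)$, then the surjective framings of one $\theta$-semistable module give a subset of $\Crit f\subseteq X_N$ of dimension at least $N|d|-\dim G_d$. By Lemma~\ref{lem:positive}, the degree of $w(X_N,f)$ is at least this number. For large $N$ it exceeds the right hand side of \eqref{eq:approx}, so $b_d^\theta\neq0$.

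Finally, let $d$ be indivisible and let $\theta$ lie in a chamber whose closure contains $\theta_d$. If some module of dimension vector $d$ is stable for some weight, then $\theta\in\Theta(d)$ by Theorem~\ref{thm:A}. Conversely, a $\theta$-semistable module of dimension vector $d$ is $\theta$-stable.
\end{proof}

\section{The error term of the index}\label{sec:cluster}

\begin{setup}\label{setup:cluster}
Let $A$ be a finite-dimensional $\BC$-algebra of global dimension at most two whose quiver is acyclic. Assume that Amiot's cluster category $\CC$ of $A$ is $\Hom$-finite. Let $T=\bigoplus_iT_i$ be its canonical cluster tilting object \cite{Amiot}, and put $\CT=\add T$.
\end{setup}

By \cite[Sec.\ 6]{Keller}, the category $\rmod\CT$ is the module category of the Jacobian algebra of a quiver with potential $(Q,W)$. The quiver $Q$ is obtained from that of $A$ by adding one reverse arrow for each minimal relation. The potential is the sum of the products of the relations with their reverse arrows. The added arrows form a cut, and $Q$ has no loops.

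Modules are contravariant functors on $\CT$, so arrows $i\to j$ correspond to irreducible morphisms $T_j\to T_i$. We identify $K_0(\rmod\CT)$ with $\BZ^{Q_0}$. We view $[T_i]\in K_0^{\spl}(\CT)$ as the weight $V\mapsto\dim V(T_i)$.

The exchange triangles of $T_i$ have the form
\[
T_i\to\bigoplus_{j\to i}T_j\to T_i^*\to\Sigma T_i,
\qquad
T_i^*\to\bigoplus_{i\to j}T_j\to T_i\to\Sigma T_i^* .
\]
The error term $\err$ sends the class of the simple module $S_i$ to the first middle term minus the second; see \cite[Sec.\ 5]{JS}. If $\epsilon_i$ denotes the dimension vector of $S_i$, then
\[
\err([S_i])(\epsilon_j)=\#\{j\to i\}-\#\{i\to j\}=\langle\epsilon_i,\epsilon_j\rangle .
\]
Thus $\err(d)=\theta_d$ for all $d$. Theorem~\ref{thm:A} and Corollary~\ref{cor:opposite} now give the following.

\begin{thm}
In Setup~\ref{setup:cluster}, let $d\in K_0(\rmod\CT)$ be the class of a module that is stable for some weight.
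\begin{enumerate}[\emph{(\roman*)}]
\item For every $\theta\in d^\perp$ sufficiently close to $\err(d)$, and in particular for $\theta=\err(d)$, there is a $\theta$-semistable module of class $d$. If $d$ is indivisible and $\theta$ lies in a chamber, then this module is $\theta$-stable.
\item If $\err(d)=0$, then there is a $\theta$-semistable module of class $d$ for every $\theta\in d^\perp$.
\end{enumerate}
\end{thm}

\begin{rem}
For hereditary algebras, Schofield obtains a module that is stable for $\theta_d$ itself. This cannot be expected here. If $\err(d)=0$, then $\theta_d$-stable modules are simple, whereas the oriented triangle $a\colon1\to2$, $b\colon2\to3$, $c\colon3\to1$ with a parallel arrow added to each side has $\theta_d=0$ for $d=(1,1,1)$. For the potential $cba+c'b'a'$, the modules of this dimension vector include stable uniserial ones, but no simple ones. So the statement that $\theta_d$ is an interior point of $\Theta(d)$ is the correct form of Schofield's theorem for Jacobian algebras with a cut.
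\end{rem}

\end{document}
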